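# Normality-seeking measures of linear complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a\ge2$ be an integer. By a theorem of Host and its extensions, almost every point of an ergodic $\times a$-invariant measure of positive entropy is normal in every base multiplicatively independent of $a$. We obtain the same conclusion for a non-atomic ergodic measure carried by a subshift of *linear* complexity, the lowest order possible. In particular, a number can have only $O(n)$ blocks of length $n$ in base $a$ and be normal in all independent bases. This answers a question of Becher and Lew Deveali. The best previous bound was $\exp(O(n\log\log n/\log n))$.

We prove two complements. There are numbers of binary complexity $n+O(n^{1/2+\varepsilon})$ that are normal in every odd base. There is also an infinite minimal $\times a$-invariant set of entropy zero in which *every* point is normal in all independent bases.

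The main construction repeats a word periodically with a random period. Polynomial interpolation shows that such repetition rarely cancels the digits of a frequency. As a result, $O(\log\log N)$ random choices suffice to control $N$ digits in another base.

## 1. Introduction

A real number $x$ is *normal* in an integer base $b\ge 2$, or *$b$-normal*, if each block of $n$ digits appears in its base-$b$ expansion with asymptotic frequency $b^{-n}$. A cruder gauge of an expansion is its *complexity* $p(n,x,b)$, the number of blocks of length $n$ that appear at all. A $b$-normal number has $p(n,x,b)=b^n$. At the other extreme, every irrational $x$ satisfies

$$p(n,x,b)\ge n+1 \qquad (n\geq 1), \tag{1.1}$$

by a theorem of Morse and Hedlund [13]. Numbers attaining equality for all $n$ are called *Sturmian* in base $b$. This article concerns numbers that lie near the bottom of this scale in one base and are normal in others.

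We fix an integer $a\ge2$ throughout, and write

$$T_ax:=ax \bmod 1,\qquad \mathscr B_a:=\{b\in\mathbb Z: b\ge2,\ \log b/\log a\notin\mathbb Q\}.$$

Normality in a base outside $\mathscr B_a$ is equivalent to normality in base $a$ [18]. A number that is not $a$-normal can therefore be normal only in bases of $\mathscr B_a$. Following Pramanik and Zhang [16], we call a measure *normality-seeking* if almost every point is non-normal in base $a$ and normal in every base of $\mathscr B_a$.

### 1.1 On a question of Becher and Lew Deveali

The first normality-seeking measures were the Cantor measures used by Cassels [5] and Schmidt [18] to answer a question of Steinhaus. Pramanik and Zhang [16] constructed such measures, for arbitrary families of bases, with Fourier coefficients tending to zero and Frostman exponent close to one.

Among invariant measures, entropy is enough. Almost every point of an ergodic $T_a$-invariant measure of positive entropy is normal in every base of $\mathscr B_a$. This is due to Host [11] for coprime bases, and was extended by Lindenstrauss [12] and completed by Hochman and Shmerkin [10].

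The same statement for all non-atomic ergodic measures would settle Furstenberg's $\times2,\times3$ problem. In zero entropy, Hochman [9] recently proved that almost every point has a *dense* $T_b$-orbit. His theorem applies to Sturmian measures, but gives no information on frequencies.

For individual numbers, Becher and Lew Deveali [3] showed that zero entropy in base 2 is compatible with normality in all odd bases. Becher, Bugeaud and Lew Deveali [2] then treated all of $\mathscr B_a$, obtaining numbers with

$$p(n,x,a)\le a^{\,cn\log\log n/\log n}. \tag{1.2}$$

The gap between (1.1) and (1.2) is the subject of two questions in [3].

> **(Q1)** Can a number of at most linear complexity in base 2 be normal in every base of $\mathscr B_2$?
>
> **(Q2)** Can a number that is Sturmian in base 2 be normal in some odd base?

Our main result answers (Q1), and does so with an invariant measure. For a subshift $\Sigma\subseteq\{0,1\}^{\mathbb N}$, let $p_\Sigma(n)$ be the number of its blocks of length $n$. Put $\pi(w):=\sum_{n\ge1}w_na^{-n} \bmod 1$.

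**Theorem 1.1.** *For every $a\ge2$ there are a constant $C$, a subshift $\Sigma\subseteq\{0,1\}^{\mathbb N}$ and a probability measure $\mu$ on $\pi(\Sigma)$ with the following properties.*

*(a) $p_\Sigma(n)\le Cn$ for all $n\ge1$.*

*(b) $\mu$ is $T_a$-invariant, ergodic and non-atomic.*

*(c) $\mu$-almost every point is normal in every base of $\mathscr B_a$.*

**Corollary 1.2.** *There are uncountably many $x$ with $p(n,x,a)=O(n)$ that are normal in every base multiplicatively independent of $a$.*

*Remarks:*

1. By (1.1), the linear order of growth is optimal. The constant $C$ given by the proof is large.
2. The measure $\mu$ has entropy zero. We know of no earlier zero-entropy invariant measure for which Host's conclusion was established.
3. The set $\pi(\Sigma)$ has Hausdorff dimension zero. Being a proper closed invariant set, it is an $H$-set, and hence a set of uniqueness (see [16]). Thus $\mu$ lies at the opposite extreme from the Frostman and Rajchman measures of [16].
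4. The theorem concerns specially constructed measures. It does not settle Furstenberg's problem.

### 1.2 Partly normal numbers of almost minimal complexity

We do not resolve (Q2). We can, however, attain the Sturmian bound (1.1) asymptotically.

**Theorem 1.3.** *For every $\varepsilon>0$ there are uncountably many $x$ with*

$$p(n,x,a)\le n+O(n^{1/2+\varepsilon})$$

*that are normal in every base $b$ such that some prime factor of $a$ does not divide $b$.*

*Remarks:*

1. For $a=2$ these are the odd bases.
2. The numbers are Liouville numbers. Liouville numbers normal in these bases were constructed in [2, Theorem 3]. That paper also reports a short independent note on the Liouville problem, which we have not seen. The point of Theorem 1.3 is the complexity bound.

### 1.3 Invariant sets consisting of partly normal numbers

A conjecture of Furstenberg [7] predicts that, in a closed $T_a$-invariant set of entropy zero, *every* irrational point has a dense $T_b$-orbit for all $b\in\mathscr B_a$. For infinite minimal sets, Hochman [9] proved this on a dense $G_\delta$ subset. We give an example in which it holds everywhere, with normality in place of density.

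**Theorem 1.4.** *There is an infinite compact minimal $T_a$-invariant set of topological entropy zero, every point of which is normal in every base of $\mathscr B_a$.*

### 1.4 Proof overview and layout of the article

As in [5, 16, 18], normality is deduced from the smallness of Fourier coefficients at most frequencies $\xi=h(b^k-b^{k'})$. Those works alter individual digits of $x$ independently, at places where the digits of $\xi$ are known to be well distributed. Linear complexity leaves room for very few independent choices. Each choice is repeated throughout the expansion, and its effect on $\xi x$ is a sum over all repetitions. The difficulty is that this sum may cancel.

1. *Part I (Sections 2–4)* constructs a random family of measures, which we call *folded measures*. It states three propositions and deduces Theorem 1.1 from them.
2. *Part II (Sections 5–9)* proves the propositions.
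   - Section 5 bounds the complexity.
   - Section 6 shows that most frequencies have many widely separated nontrivial digits.
   - Section 7 shows that a random Sturmian block detects such digits with probability bounded below.
   - Section 8 is the main step. It shows that these digits survive periodic repetition.
   - Section 9 gains a constant factor at each of a large multiple of $\log\log N$ scales.
3. *Part III (Sections 10–11)* proves Theorems 1.3 and 1.4 by shorter, separate arguments.

We write $e(t):=e^{2\pi it}$ and $\widehat\mu(\xi):=\int e(\xi x)\,d\mu(x)$. The distance from $t$ to $\mathbb Z$ is $\|t\|$. Intervals of digit positions are intervals of integers. A set is *$R$-separated* if any two of its elements differ by more than $R$.

---

# Part I. Folded measures

## 2. Construction of a folded measure

### 2.1 The construction parameters

Set

$$\kappa:=\frac1{4a},\qquad c_0:=\frac{\kappa^3}{400},\qquad c_1:=\frac1{5000},\qquad \delta:=\frac{c_0c_1}{44}<10^{-3}. \tag{2.1}$$

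Choose an integer $H_0$ with $\lfloor H_0^\delta\rfloor^\delta\ge4$. For $j\ge0$, define recursively

$$\ell_j:=\lfloor H_j^\delta\rfloor,\quad D_j:=\lfloor H_j/\ell_j\rfloor,\quad L_j:=\ell_j^{20},\quad E_j:=\ell_j^{21},\quad H_{j+1}:=L_j(H_j+10D_j). \tag{2.2}$$

The word of level $j$ will have length $H_j$. It will be repeated $L_j$ times, with gaps of size comparable to $D_j$. The definitions give

$$\ell_j\ge4^{1000},\qquad H_j\ge\ell_j^{1000},\qquad 2\ell_j\le\ell_{j+1}\le\ell_j^{1+21\delta},\qquad H_j^{1+19\delta}\le H_{j+1}\le H_j^2. \tag{2.3}$$

All comparisons between the parameters made below follow from (2.3).

### 2.2 The random variables

For each $j\ge0$, we make three uniform choices:

- $q_j$ among the multiples of $E_j$ in $[H_j+2D_j,\,H_j+3D_j]$;
- given $q_j$, a shift $u_j$ in $[0,q_j)$;
- independently of these, a correction $t_j$ in $[0,E_j)$.

The *period* at level $j$ is $d_j:=q_j-t_j\in[H_j+D_j,\,H_j+3D_j]$.

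For each $j\ge1$, we also choose real numbers $\alpha_j\in[\frac1{2\ell_j},\frac1{\ell_j}]$ and $\rho_j\in[0,1)$, uniformly and independently. Put

$$I_j:=[H_j-D_j,H_j),\qquad Y_j:=\bigl\{n\in I_j:\lfloor n\alpha_j+\rho_j\rfloor>\lfloor(n-1)\alpha_j+\rho_j\rfloor\bigr\}. \tag{2.4}$$

Thus $Y_j$ is the set of positions of the ones in a Sturmian block. Distinct elements of $Y_j$ differ by at least $\ell_j$.

All triples $(q_j,u_j,t_j)$ and all pairs $(\alpha_j,\rho_j)$ are independent of one another. We denote the whole collection by $\omega$.

### 2.3 The iteration

Starting from $W_0:=\emptyset$, define

$$W_{j+1}:=Y_{j+1}\cup\bigcup_{m=0}^{L_j-1}(u_j+md_j+W_j)\subseteq[0,H_{j+1}). \tag{2.5}$$

The intervals $u_j+md_j+[0,H_j)$ end before $L_j(H_j+4D_j)$, while $I_{j+1}$ begins after $L_j(H_j+6D_j)$. Hence the $L_j+1$ pieces in (2.5) occupy disjoint intervals, with gaps of length at least $D_j$ between them.

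For a finite set $W$ of integers, write $\langle W\rangle:=\sum_{n\in W}a^{-n}$. Then

$$\langle W_{j+1}\rangle=\langle Y_{j+1}\rangle+P_j\langle W_j\rangle,\qquad P_j:=\sum_{m=0}^{L_j-1}a^{-u_j-md_j}. \tag{2.6}$$

Multiplication by $P_j$ adds up the digits of a number along residue classes modulo $d_j$. We call this operation *folding*.

### 2.4 The limiting measure

We realize (2.5) by cutting and stacking. The use of random spacers in such constructions goes back to Ornstein [15].

Tower $j$ consists of $H_j$ real intervals of equal length, called floors and numbered from $0$. Cut it into $L_j$ columns of equal width. Place column $m$ on floors $u_j+md_j+[0,H_j)$ of tower $j+1$, and use new intervals for the remaining floors.

This step multiplies the total length by at most $1+10/\ell_j$. We may therefore normalize the union of all towers to have measure one. The measure of tower $j$ is then independent of $\omega$ and at least $1-20/\ell_j$.

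Let $U$ be the transformation that moves a point up one floor. It is defined almost everywhere and preserves measure. It is also ergodic: by the density theorem, an invariant set of positive measure nearly fills some floor of every sufficiently high tower, and hence nearly fills each floor of that tower.

Let $f$ equal $1_{W_j}(n)$ on floor $n$ of tower $j$. This is consistent by (2.5). The *folded measure* $\mu_\omega$ is the distribution of

$$x=\sum_{i\ge1}f(U^iy)\,a^{-i}\bmod1,$$

where $y$ is uniform on the union of the towers. It is $T_a$-invariant and ergodic. It is carried by $\pi(\Sigma_\omega)$, where $\Sigma_\omega$ is the subshift of sequences each of whose blocks occurs in $1_{W_j}\in\{0,1\}^{\mathbb Z}$ for all large $j$.

If $y$ lies on floor $r$ of tower $J$ and $\xi\in\mathbb Z$, then

$$\xi x\equiv\xi a^r\langle W_J\rangle+O\bigl(|\xi|a^{r+1-H_J}\bigr)\pmod 1, \tag{2.7}$$

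because the elements $n\le r$ of $W_J$ contribute integers. In particular, the Fourier coefficients of $\mu_\omega$ are measurable in $\omega$. We define the averaged measure

$$\nu:=\mathbb E\,\mu_\omega .$$

## 3. Properties of folded measures

This section states the three ingredients of Theorem 1.1. Their proofs occupy Part II.

### 3.1 Complexity

**Proposition 3.1.** *There is a constant $C$ such that $p_{\Sigma_\omega}(n)\le Cn$ for all $\omega$ and all $n\geq 1$.*

### 3.2 Active positions

We call $n\in\mathbb Z$ an *active position* of a real number $\theta$ if $\|\theta a^{-n}\|\ge\kappa$. At such a position, changing the $n$-th digit of $x$ by one changes $\theta x$ appreciably modulo one.

**Proposition 3.2.** *Let $b\in\mathscr B_a$. There are $c,C>0$, depending only on $a$ and $b$, with the following property. Let $A\ne0$ be an integer and let $1\le Q\le N$. Then, for all but at most $CNQ^{-c}$ integers $0\le k<N$, the number $Ab^k$ has an $N/Q$-separated set of at least $C^{-1}Q^c$ active positions.*

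*Remark:* The classical arguments of [5, 18] provide about $\log N$ active positions, all within one window of length $O(\log N)$. Stewart's theorem [19] gives about $\log k/\log\log k$ of them for every $k$, when $A$ is fixed. We need a power of $N$, wide separation, and uniformity in $A$. The value of $c$ is immaterial.

### 3.3 Fourier coefficients

**Proposition 3.3.** *Let $0<\gamma<1$ and $B\ge1$. For every sufficiently large $N$ there is a positive integer $M$ with the following property. Suppose that $\xi\in\mathbb Z$, that $|\xi|\le a^{BN}$, and that $M\xi$ has an $N^{1-\delta}$-separated set of at least $N^\gamma$ active positions. Then*

$$|\widehat\nu(\xi)|\le70(\log N)^{-2}.$$

## 4. Conditional proof of Theorem 1.1

For a base $b$ and an integer $h\ne0$, write

$$S_N(x)=S_N(x;b,h):=\frac1N\sum_{k=0}^{N-1}e(hb^kx).$$

By the criteria of Weyl and Wall [4], $x$ is $b$-normal if and only if $S_N(x;b,h)\to0$ for all $h\neq0$. We use the following standard sufficient condition.

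**Lemma 4.1** (Davenport, Erdős and LeVeque [6]; see also [4]). *Let $\sigma$ be a probability measure on $[0,1)$. Suppose that*

$$\sum_{N\geq 1}\frac1N\int|S_N(x;b,h)|^2\,d\sigma(x)<\infty\qquad\text{for every } h\neq 0.$$

*Then $\sigma$-almost every $x$ is $b$-normal.*

*Proof of Theorem 1.1, assuming Propositions 3.1–3.3.* Fix $b\in\mathscr B_a$ and $h\neq0$. Expanding the square gives

$$\int|S_N|^2\,d\nu\le\frac1N+\frac2{N^2}\sum_{v=1}^{N-1}\sum_{k=0}^{N-1}\bigl|\widehat\nu\bigl(h(b^v-1)b^k\bigr)\bigr|. \tag{4.1}$$

All these frequencies have modulus at most $a^{BN}$, for some $B=B(a,b,h)$. Let $c$ be as in Proposition 3.2, where we may assume $c\le1$. Put $\gamma:=c\delta/2$, and let $M$ be given by Proposition 3.3.

For each $v$, apply Proposition 3.2 with $A=Mh(b^v-1)$ and $Q=N^\delta$. When $N$ is large, all but $O(N^{1-c\delta})$ values of $k$ give a frequency covered by Proposition 3.3. Hence (4.1) is $O((\log N)^{-2})$.

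By Lemma 4.1, $\nu$-almost every point is normal in every base of the countable set $\mathscr B_a$. Therefore (c) holds for $\mu=\mu_\omega$, for almost every $\omega$. Fix such an $\omega$ and put $\Sigma=\Sigma_\omega$.

Part (a) is Proposition 3.1. Invariance and ergodicity were noted in Section 2.4. An atom of an invariant probability measure is a periodic point, hence rational and not normal. So (c) shows that $\mu$ has no atoms. ∎

Corollary 1.2 follows, since an irrational point of $\pi(\Sigma)$ has a unique base-$a$ expansion, which lies in $\Sigma$.

---

# Part II. Complexity and Fourier estimates

## 5. Complexity of folded measures

*Proof of Proposition 3.1.* We may assume $n>H_0$. There are $n+1$ blocks of length $n$ containing at most one 1. Let $\mathcal G_j$ be the set of blocks of length $n$ in $1_{W_j}\in\{0,1\}^{\mathbb Z}$ that contain at least two ones. We sort the blocks of $\mathcal G_{j+1}$ according to where their ones come from in (2.5).

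- *Only from $Y_{j+1}$.* A sequence $\lfloor i\alpha+\rho\rfloor-\lfloor(i-1)\alpha+\rho\rfloor$ has at most $n+1$ blocks of length $n$. At most $2n$ further blocks cross an endpoint of $I_{j+1}$.
- *From both $Y_{j+1}$ and a copy of $W_j$.* Such a block covers the first position of $I_{j+1}$, so there are at most $n$ of them.
- *Only from copies of $W_j$, where $H_j<n$.* The union of the copies is $d_j$-periodic on an interval and empty outside it. This gives at most $d_j+2n\le4n$ blocks.
- *Only from copies of $W_j$, where $H_j\ge n$.* Such a block either lies in $\mathcal G_j$ or crosses the junction of two consecutive copies. All junctions look alike, so at most $n$ of these blocks are new.

It follows that $\#\mathcal G_{j+1}\le9n$ if $H_j<n$, and that $\#(\mathcal G_{j+1}\setminus\mathcal G_j)\le6n$ if $H_j\ge n$. Moreover, $\mathcal G_{j+1}\subseteq\mathcal G_j$ as soon as $\ell_j\ge n$. In that case a block of length $n$ can neither meet two pieces nor contain two points of $Y_{j+1}$.

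By (2.3), the number of indices $j$ with $H_j\ge n>\ell_j$ is at most a constant $C_\delta$. Counting from the last $j$ with $H_j<n$, we obtain

$$p_{\Sigma_\omega}(n)\le(n+1)+9n+6C_\delta n.\qquad∎$$

## 6. Number-theoretic tools

### 6.1 Locating active positions

If $n$ is not active for $\theta$, then $\|\theta a^{-n+1}\|=a\|\theta a^{-n}\|$. Iterating this identity proves part (a) of the next lemma. Part (b) follows from (a) and the inequality $\|qy\|\le q\|y\|$.

**Lemma 6.1.** *Let $R\ge0$ be an integer.*

*(a) If $\|\theta a^{-n}\|\ge\kappa a^{-R}$, then $\theta$ has an active position in $[n-R,n]$.*

*(b) If $q\le a^R$ is a positive integer and $n$ is active for $q\theta$, then $\theta$ has an active position in $[n-R,n]$.*

We also need two distinguished positions of a nonzero integer $z$. Let $i_1(z)$ be the least $i$ with $a^i\nmid z$, and let $i_2(z)$ be the least $i$ with $|z|a^{-i}\le\frac12$. Then

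$$1\le i_1(z)\le i_2(z),\qquad\|za^{-i_1(z)}\|\ge2\kappa,\qquad\|za^{-i_2(z)}\|\ge2\kappa. \tag{6.1}$$

Thus $z$ has at least one active position. All its active positions lie in $[1,\log_a|z|+3]$.

### 6.2 Splitting of isolated clusters

Let $\xi\ne0$ and $R\ge1$ be integers. Write $\mathfrak n(\xi,R)$ for the largest size of an $R$-separated set of active positions of $\xi$. The greedy algorithm shows that this is also the least number of intervals $[n,n+R]$ needed to cover the active positions.

Fix $b\in\mathscr B_a$ and put $\lambda:=\log_ab$. Let $v_{\mathtt p}$ denote the $\mathtt p$-adic valuation. There is a prime $\mathtt p\mid a$ with

$$\tau:=v_{\mathtt p}(b)/v_{\mathtt p}(a)<\lambda .$$

Otherwise, since $\lambda$ is irrational, we would have $v_{\mathtt p}(b)>\lambda v_{\mathtt p}(a)$ for every $\mathtt p\mid a$. This would give $b>a^\lambda=b$.

Choose an integer $C_1\ge8\lambda$ with $(\lambda-\tau)C_1>1+4\log_2a$, and put $K:=100\,C_1(C_1+1)$. We call $\xi$ *$R$-stagnant* if

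$$\mathfrak n(\xi,R)\le\tfrac{11}{10}\,\mathfrak n(\xi,KR).$$

In a stagnant number, most clusters of active positions are isolated. Under repeated multiplication by $b$, the top of such a cluster moves at speed $\lambda$ and its bottom at speed at most $\tau$. The cluster must therefore split.

**Lemma 6.2.** *If $\xi$ is $R$-stagnant and $d$ is an integer with $C_1R\le d\le KR/C_1$, then $b^d\xi$ is not $R$-stagnant.*

*Proof.* Put $m:=\mathfrak n(\xi,R)$ and $V:=KR/4$, so that $\lambda d+5R\le V$. Cover the active positions of $\xi$ greedily by intervals $[n_i,n_i+R]$, where $n_1<\dots<n_m$ are active.

By Lemma 6.1(b), the intervals $[n_i,n_i+R+V]$ cover the active positions of $b^d\xi$. Hence

$$\mathfrak n(b^d\xi,KR)\le m. \tag{6.2}$$

Call $n_i$ *isolated* if its distance from every other $n_{i'}$ exceeds $2V$. Suppose that $m'$ of the $n_i$ are not isolated. Among them we can find at least $m'/3$ disjoint pairs at distance at most $2V$. The two intervals of each pair fit in one interval of length $KR$. So $\mathfrak n(\xi,KR)\le m-m'/3$, and stagnancy gives $m'\le3m/11$.

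Now let $n=n_i$ be isolated, and put $y:=\xi a^{-(n-1)}$. The number $\xi$ has no active position in $[n-1-V,\,n-1]$ or in $[n+R+1,\,n-1+V]$. Lemma 6.1(a) yields

$$\|y\|<\kappa a^{-V},\qquad\|ya^{-V}\|<\kappa a^{-(V-R-2)}.$$

Consequently

$$y=wa^V+u+\epsilon,\qquad w,u\in\mathbb Z,\quad|u|\le a^{R+2},\quad|\epsilon|<\kappa a^{-V}.$$

Here $u\ne0$, because $n$ is active.

Put $z:=b^du$. For $1\le i\le V$ we have

$$b^d\xi a^{-(n-1+i)}\equiv za^{-i}+b^d\epsilon a^{-i}\pmod1,\qquad|b^d\epsilon a^{-i}|<\kappa. \tag{6.3}$$

The size and the $\mathtt p$-adic valuation of $z$ give

$$\lambda d\le i_2(z)\le\lambda d+R+4\le V,\qquad i_1(z)\le\tau d+(R+2)\log_2a+1.$$

By the choice of $C_1$, it follows that $i_2(z)-i_1(z)>R$. In view of (6.1) and (6.3), the number $b^d\xi$ has two active positions in $[n,n+V)$ that are more than $R$ apart.

Positions obtained from different isolated $n_i$ are more than $V$ apart. Therefore $\mathfrak n(b^d\xi,R)\ge2(m-m')\ge16m/11$. Together with (6.2), this proves the lemma. ∎

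### 6.3 Proof of Proposition 3.2

Consider $KR$ consecutive values of $k$, divided into $K$ blocks of length $R$. Divide the same range into $C_1$ pieces of length $KR/C_1$. By Lemma 6.2, within one piece the values of $k$ for which $Ab^k$ is $R$-stagnant form a set of diameter less than $C_1R$. Over the whole range, such values therefore meet at most $C_1(C_1+1)=K/100$ blocks.

Let $T_0$ and $T_1$ be the least non-negative integers with $K^{T_0}\ge N/Q$ and $K^{T_1}\ge N$. Put $T:=T_1-T_0\ge\log_KQ-1$. Choose $k=\sum_i k_iK^i$ uniformly in $[0,K^{T_1})$.

If $Ab^k$ is $K^i$-stagnant, then the digit $k_i$ belongs to a set of at most $K/100$ values determined by the higher digits. Stagnancy at $s$ prescribed scales thus has probability at most $100^{-s}$. Stagnancy at $T/2$ or more of the scales $T_0\le i<T_1$ has probability at most $2^T10^{-T}=5^{-T}$.

For every other $k$, monotonicity of $\mathfrak n$ in $R$ gives

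$$\mathfrak n(Ab^k,K^{T_0})\ge(11/10)^{T/2}\,\mathfrak n(Ab^k,K^{T_1})\ge(11/10)^{T/2}.$$

The number of exceptional $k<N$ is at most $KN\,5^{-T}$. ∎

## 7. An exponential sum estimate for Sturmian blocks

We call a real number $\theta$ *$j$-rich* if $(a-1)\theta$ has at least $\ell_j$ active positions in $I_j\setminus\{\min I_j\}$.

**Lemma 7.1.** *If $\theta$ is a fixed $j$-rich number, then $|\mathbb E\,e(\theta\langle Y_j\rangle)|\le1-c_0$.*

The proof isolates one term of a sum by means of a pair correlation bound. This device is familiar from small-bias probability spaces; see Naor and Naor [14] and Thorup [20].

*Proof.* We omit the index $j$ and write $I=[n_1,n_2]$. Summation by parts gives

$$\theta\langle Y\rangle=\Phi(\rho):=\sum_{n=n_1}^{n_2+1}\Gamma_n\lfloor(n-1)\alpha+\rho\rfloor,$$

where $\Gamma_n=(a-1)\theta a^{-n}$ for $n_1<n\le n_2$. The two remaining coefficients are boundary terms. The function $\Phi$ has period one.

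Let $\mathcal A$ be the set of active positions of $(a-1)\theta$ in $(n_1,n_2]$, and let $s:=\#\mathcal A\ge\ell$. Along a run of inactive positions, $\|\Gamma_n\|$ decreases geometrically, so each run contributes at most $2\kappa\le\frac14$ to $\sum_n\|\Gamma_n\|$. There are at most $s+1$ runs. Therefore

$$\sum_n\|\Gamma_n\|\le\frac{s+1}4+\frac{s+2}2\le2s. \tag{7.1}$$

Put $\sigma:=\kappa/(100s)<1/(2\ell)$. We claim that

$$\mathbb P(\|k\alpha\|\le\sigma)\le10\sigma\qquad\text{for every integer }k\ge1. \tag{7.2}$$

If $k\le\ell/2$, then $k\alpha\in[\frac1{2\ell},\frac12]$ and the probability is zero. Otherwise $k\alpha$ is uniform on a real interval of length greater than $\frac14$, which gives (7.2).

Let $F_n$ be the event that $\lfloor(n-1)\alpha+\rho+\sigma\rfloor\ne\lfloor(n-1)\alpha+\rho\rfloor$. Its conditional probability given $\alpha$ is $\sigma$. By (7.2), $\mathbb P(F_n\cap F_{n'})\le10\sigma^2$ for $n\ne n'$. Furthermore,

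$$\Phi(\rho+\sigma)-\Phi(\rho)=\sum_n\Gamma_n1_{F_n}.$$

For $n\in\mathcal A$, let $F_n^*$ be the part of $F_n$ on which $\sum_{n'\ne n}\|\Gamma_{n'}\|1_{F_{n'}}\le\kappa/2$. Markov's inequality and (7.1) give

$$\mathbb P(F_n^*)\ge\sigma-\frac2\kappa\cdot10\sigma^2\cdot2s\ge\frac\sigma2 .$$

The events $F_n^*$ are pairwise disjoint, and $\|\Phi(\rho+\sigma)-\Phi(\rho)\|\ge\kappa/2$ on each of them. Their union has probability at least $\kappa/200$.

The variables $Z:=e(\Phi(\rho))$ and $Z':=e(\Phi(\rho+\sigma))$ have the same law, and $|Z-Z'|\ge2\kappa$ on this union. Hence

$$\frac{\kappa^3}{50}\le\mathbb E|Z-Z'|^2\le4\bigl(1-|\mathbb EZ|^2\bigr)\le8\bigl(1-|\mathbb EZ|\bigr).\qquad∎$$

## 8. Active positions under folding

### 8.1 An interpolation lemma

Once $q_j$ and $u_j$ are fixed, $P_j$ is a polynomial in $a^{t_j}$ of degree less than $L_j$. A polynomial that is almost integral at too many points has almost rational coefficients. The following lemma makes this quantitative.

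**Lemma 8.1.** *Let $1\le L\le E$ be integers, and put*

$$G(E):=a^{E^2}\prod_{i=1}^{E-1}(a^i-1)^2\le a^{2E^2}.$$

*Let $F(X)=\sum_{m<L}v_mX^m$ be a real polynomial with $\|G(E)v_m\|\ge\kappa$ for some $m$. Then*

$$\|F(a^t)\|\ge\kappa a^{-3E^2}$$

*for all but at most $L-1$ integers $t\in[0,E)$.*

*Proof.* Suppose that the inequality fails at $L$ distinct integers $r_1,\dots,r_L\in[0,E)$. Lagrange interpolation gives $G(E)v_m=\sum_iB_iF(a^{r_i})$, where $B_i$ is the coefficient of $X^m$ in

$$G(E)\prod_{i'\ne i}\frac{X-a^{r_{i'}}}{a^{r_i}-a^{r_{i'}}}.$$

For fixed $i$, each value of $|r_i-r_{i'}|$ occurs at most twice. So the denominator divides $G(E)$, and $B_i$ is an integer. Also $|B_i|\le G(E)a^{E(L-1)}$, whence $\sum_i|B_i|\le a^{3E^2}$. It follows that $\|G(E)v_m\|<\kappa$, a contradiction. ∎

The lemma costs one multiplier $G(E_j)$ at each level. We collect these in advance by setting

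$$M_0:=a-1,\qquad M_{j+1}:=G(E_j)M_j,\qquad R_j:=3E_j^2.$$

By induction, $M_j\le M_{j+1}\le a^{R_j}$. We also put

$$\Delta_j:=H_j\ell_j^{-10},\qquad\Omega_{j+1}:=[2H_j,\,L_jH_j].$$

The interval $\Omega_{j+1}$ lies within the range of the periodic part of $W_{j+1}$ and fills most of $[0,H_{j+1})$. From (2.2) and (2.3) we have

$$L_jE_j\le R_j,\qquad 4R_j\le\Delta_j\le D_j/2,\qquad\Delta_{j+1}\ge2H_j^2/D_j, \tag{8.1}$$

$$\#\bigl([0,H_j)\setminus\Omega_j\bigr)\le11H_j/\ell_{j-1}\qquad(j\ge1). \tag{8.2}$$

### 8.2 A random period separates positions

**Lemma 8.2.** *Let $L_jE_j\le\Delta\le D_j$, and let $k$ be an integer with $\Delta<k\le L_jH_j$. Then*

$$\mathbb P\bigl(\operatorname{dist}(k,q_j\mathbb Z)\le\Delta\bigr)\le24\Delta/D_j .$$

*If $k\ge2H_j^2/D_j$, the bound improves to $24\Delta/H_j$.*

*Proof.* We omit the index $j$. If $|k-mq|\le\Delta$, then $m_*\le m\le L$, where $m_*:=\max(1,k/(2H))$. Moreover, $m$ lies between $(k-\Delta)/(H+3D)$ and $(k+\Delta)/(H+2D)$. This leaves at most $kD/H^2+2$ values of $m$.

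The variable $q$ takes at least $D/(2E)$ values. For each $m$, at most $2\Delta/(mE)+1\le3\Delta/(mE)$ of them qualify. The probability is therefore at most

$$\Bigl(\frac{kD}{H^2}+2\Bigr)\frac{6\Delta}{m_*D}\le\frac{12\Delta}H+\frac{12\Delta}{m_*D}.$$

Both assertions follow. ∎

### 8.3 Descending one level

**Proposition 8.3.** *Let $j\ge1$, and let $\theta$ be a fixed real number. Suppose that $\mathcal A\subseteq\Omega_{j+1}$ is a $2\Delta_j$-separated set of $s\le\ell_{j+1}^3$ active positions of $M_{j+1}\theta$. Put $\theta':=\theta P_j$.*

*(a) With probability at least $1-33/\ell_{j-1}$, the number $M_j\theta'$ has a $\Delta_j$-separated set of at least $s/2$ active positions in $\Omega_j$.*

*(b) Suppose in addition that $\mathcal A$ is $\Delta_{j+1}$-separated and $s\ge\ell_j^3$. Then $\theta'$ is $j$-rich with probability at least $c_1$.*

*Proof.* For $n\in\mathcal A$, write

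$$n-u_j=m_nq_j+\bar n,\qquad0\le\bar n<q_j.$$

Since $n\in\Omega_{j+1}$, we have $0\le m_n<L_j$. Given $q_j$, the residue $\bar n$ is uniform in $[0,q_j)$.

*Survival.* Condition on $q_j$ and $u_j$. Then

$$M_j\theta'a^{-\bar n}=\sum_{m<L_j}v_m\,(a^{t_j})^m,\qquad v_m:=M_j\theta\,a^{-\bar n-u_j-mq_j}.$$

We have $G(E_j)v_{m_n}=M_{j+1}\theta a^{-n}$, and $n$ is active for $M_{j+1}\theta$. So Lemma 8.1 applies. With conditional probability at least $1-L_j/E_j=1-1/\ell_j$, it gives

$$\|M_j\theta'a^{-\bar n}\|\ge\kappa a^{-R_j}.$$

In this case we say that $n$ *survives*. By Lemma 6.1, $M_j\theta'$ then has an active position in $[\bar n-R_j,\bar n]$, and $(a-1)\theta'$ has one in $[\bar n-2R_j,\bar n]$.

*Separation.* Apply Lemma 8.2 with $\Delta=2\Delta_j$ to each pair of points of $\mathcal A$. Since $s^2\le\ell_j^7$, the probability that $|\bar n-\bar n'|\le2\Delta_j$ for some $n\neq n'$ is at most

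$$48\,\ell_j^7\,\Delta_j/D_j\le1/\ell_j. \tag{8.3}$$

*Proof of (a).* By (8.2) and the bound $q_j\le H_j+3D_j$, the probability that $[\bar n-R_j,\bar n]\not\subseteq\Omega_j$ is at most $15/\ell_{j-1}$. Thus each $n\in\mathcal A$ fails to produce an active position in $\Omega_j$ with probability at most $16/\ell_{j-1}$.

By Markov's inequality, more than half of the points fail with probability at most $32/\ell_{j-1}$. Outside the event in (8.3), the positions produced are more than $2\Delta_j-R_j\ge\Delta_j$ apart. This proves (a).

*Proof of (b).* Let $I':=[H_j-D_j/2,\,H_j)$ and $Z:=\#\{n\in\mathcal A:\bar n\in I'\}$. For each $n$,

$$\frac1{5\ell_j}\le\mathbb P(\bar n\in I'\mid q_j)\le\frac1{\ell_j}.$$

If both $\bar n$ and $\bar n'$ lie in $I'$, then $\operatorname{dist}(n-n',q_j\mathbb Z)\le D_j$. For $n\ne n'$, the latter event has probability at most $24/\ell_j$, by (8.1) and the second bound in Lemma 8.2. Therefore

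$$\mathbb EZ\ge\frac s{5\ell_j},\qquad\mathbb EZ^2\le\frac s{\ell_j}+\frac{24s^2}{\ell_j^2}\le\frac{25s^2}{\ell_j^2}.$$

The Paley–Zygmund inequality gives $\mathbb P\bigl(Z\ge s/(10\ell_j)\bigr)\ge1/2500$.

The number of points counted by $Z$ that do not survive has mean at most $s/\ell_j^2$. It exceeds $s/(20\ell_j)$ with probability at most $20/\ell_j$.

Combining this with (8.3), we obtain the following with probability at least $1/2500-21/\ell_j\ge c_1$. There are at least $s/(20\ell_j)\ge\ell_j$ surviving points whose residues $\bar n$ lie in $I'$ and are $2\Delta_j$-separated. The corresponding intervals $[\bar n-2R_j,\bar n]$ are disjoint and lie in $I_j\setminus\{\min I_j\}$. Each contains an active position of $(a-1)\theta'$. ∎

## 9. Fourier coefficients of $\nu$

We now prove Proposition 3.3. Implied constants may depend on $a,\gamma,B$, and $N$ is assumed large.

### 9.1 Reduction to a finite word

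Let $J$ be the least index with $H_J\ge N^{1+\delta}$, and put $M:=M_J$. By (2.3),

$$J=O(\log\log N),\qquad\ell_{J-1}\ge N^{\delta/3},\qquad M\le a^N,\qquad 2\Delta_{J-1}\le H_{J-1}^{1-9\delta}\le N^{1-\delta}. \tag{9.1}$$

Let $\xi$ be as in the proposition. The active positions of $M\xi$ lie in $[1,(B+4)N]$.

Call a floor $r$ of tower $J$ *admissible* if $[r,\,r+(B+4)N]\subseteq\Omega_J$. By (8.2), (9.1) and Section 2.4, the admissible floors have total measure $1-O(N^{-\delta/3})$. On these floors the error in (2.7) is $O(a^{-N})$. It therefore suffices to show that

$$\bigl|\mathbb E\,e(\xi a^r\langle W_J\rangle)\bigr|\le67(\log N)^{-2}\qquad\text{for each admissible }r. \tag{9.2}$$

Fix such an $r$. Set $\theta_J:=\xi a^r$, and $\theta_j:=\theta_{j+1}P_j$ for $j<J$. By (2.6),

$$\theta_J\langle W_J\rangle=\sum_{j=1}^J\theta_j\langle Y_j\rangle .$$

The numbers $\theta_j$ depend only on the triples $(q_i,u_i,t_i)$. The sets $Y_j$ are independent of these triples and of each other. Conditioning on the triples and applying Lemma 7.1, we get

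$$\bigl|\mathbb E\,e(\theta_J\langle W_J\rangle)\bigr|\le\mathbb E\prod_{j=1}^J(1-c_0\chi_j), \tag{9.3}$$

where $\chi_j$ is the indicator of the event that $\theta_j$ is $j$-rich.

### 9.2 Many levels are rich

Put $s_j:=\lfloor\min(\ell_j^3,\,2^{j-J}N^\gamma)\rfloor$, so that $s_j\le s_{j+1}/2$. Call a level $j<J$ *good* if $M_j\theta_j$ has a $\Delta_j$-separated set of $s_j$ active positions in $\Omega_j$.

By hypothesis and (9.1), $M_J\theta_J$ has a $2\Delta_{J-1}$-separated set of $s_J$ active positions in $\Omega_J$. We declare level $J$ to be good.

Let $\mathcal E_j$ be the event that all levels from $j$ to $J$ are good. It belongs to the $\sigma$-algebra $\mathcal F_j$ generated by the triples with index in $[j,J)$.

Define two indices:

- $j_0$ is the least $j\geq 1$ with $\ell_{j-1}\ge(\log N)^2$;
- $j_1$ is the largest $j\le J-2$ with $\ell_j^3\le N^{\gamma/2}$.

Then $\log\log\ell_{j_0}=O(\log\log\log N)$ and $\log\log\ell_{j_1}\ge\log\log N-O(1)$. By (2.3), $\log\log\ell_j$ increases by at most $21\delta$ at each step. Hence

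$$j_1-j_0\ge\frac{\log\log N}{22\delta}. \tag{9.4}$$

Applying Proposition 8.3(a) conditionally on $\mathcal F_{j+1}$, for $j=J-1,\dots,j_0$, gives

$$\mathbb P(\mathcal E_{j_0}^c)\le\sum_{j\ge j_0}\frac{33}{\ell_{j-1}}\le66(\log N)^{-2}. \tag{9.5}$$

For $j_0\le j\le j_1$ we have $s_{j+1}\ge\ell_j^3$, because $2^{-J}N^\gamma\ge N^{\gamma/2}$. So Proposition 8.3(b) yields

$$\mathbb E(1-c_0\chi_j\mid\mathcal F_{j+1})\le1-c_0c_1\qquad\text{on }\mathcal E_{j+1}.$$

We use this for $j=j_0,j_0+1,\dots,j_1$ in turn, together with the inclusions $\mathcal E_j\subseteq\mathcal E_{j+1}$. By (9.4) and the choice of $\delta$ in (2.1),

$$\mathbb E\Bigl[1_{\mathcal E_{j_0}}\prod_{j=j_0}^{j_1}(1-c_0\chi_j)\Bigr]\le(1-c_0c_1)^{j_1-j_0}\le(\log N)^{-2}. \tag{9.6}$$

Inequalities (9.3), (9.5) and (9.6) give (9.2). This proves Proposition 3.3 and completes the proof of Theorem 1.1. ∎

---

# Part III. Two complements

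## 10. Almost minimal complexity: proof of Theorem 1.3

The argument applies Host's orthogonality method [11] to very few digits, placed at random positions.

Choose $1<\beta<2$ with $1/\beta\le\frac12+\varepsilon$. Put $N_j:=\lceil N_0^{\beta^j}\rceil$, where the integer $N_0$ is so large that $N_{j+1}\ge4N_j$ for all $j$. Choose integers $n_j\in[N_j,2N_j)$ uniformly and independently, and set

$$x:=\sum_{j\ge0}a^{-n_j}.$$

The law of $x$ has no atoms, so it suffices to prove that both conclusions hold almost surely.

### 10.1 Complexity

There are $n+1$ blocks of length $n$ with at most one 1. Any other block covers two positions $n_j$ and $n_{j+1}$, so that $N_{j+1}\le2n$. It then starts at a position at most $n_j=O(n^{1/\beta})$. Hence $p(n,x,a)\le n+O(n^{1/\beta})$.

### 10.2 Normality

Fix $b$ as in the theorem, and $h\ne0$. Write $a=a_0a_1$, where $a_0>1$ is the largest divisor of $a$ coprime to $b$. Given a large $N$, let $j$ be the largest index with $a^{2N_j}\le N$, and put $m:=2N_j$.

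Write $x=ua^{-m}+y$, where $u:=\sum_{i\le j}a^{m-n_i}$. The integer $u$ is independent of $y$. It is uniform on a set $\mathcal U$ with

$$\#\mathcal U=\prod_{i\le j}N_i\gg N_{j+1}^{1/(\beta-1)}\gg(\log N)^{1/(\beta-1)}.$$

The difference of two distinct elements of $\mathcal U$ has the form $a^i(\pm1+az)$, with $i<m$ and $z\in\mathbb Z$. So the elements of $\mathcal U$ are distinct modulo $a_0^m$.

For $k\ge k_0:=m\lceil\log_2a\rceil$ we have $a_1^m\mid b^k$. For such $k$, the quantity $e(hb^kua^{-m})$ depends only on $u$ modulo $a_0^m$. We fix $y$, extend the sum over $\mathcal U$ to all residues modulo $a_0^m$, and use orthogonality. This gives

$$\mathbb E\Bigl|\sum_{k_0\le k<N}e(hb^kx)\Bigr|^2\le\frac{a_0^m}{\#\mathcal U}\,\#\bigl\{(k,k')\in[0,N)^2:\ a_0^m\mid h(b^{|k-k'|}-1)\bigr\}.$$

For each prime $\mathtt p\mid a_0$, lifting the exponent gives $v_{\mathtt p}(b^d-1)\le v_{\mathtt p}(d)+O(1)$ for $d\geq 1$. The divisibility condition therefore forces $a_0^m\mid C'(k-k')$, where the positive integer $C'$ depends only on $a,b,h$. Since $a_0^m\le N$, there are $O(N^2a_0^{-m})$ such pairs.

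Finally, $k_0=O(\log N)$. We conclude that

$$\mathbb E|S_N(x)|^2=O\bigl((\log N)^{-1/(\beta-1)}\bigr).$$

As $1/(\beta-1)>1$, Lemma 4.1 completes the proof. ∎

## 11. Normality at every point: proof of Theorem 1.4

### 11.1 A large deviation estimate

The following lemma conditions on earlier digits and uses the equidistribution of $k\log_ab$, as in [8, 10].

**Lemma 11.1.** *Let $b\in\mathscr B_a$, $h\ne0$, $0<\eta<1$ and $g\in\mathbb N$. There are $c>0$ and $N_*$ with the following property. Let $y$ be real, let $\mathcal P\subseteq\mathbb N$ be a residue class modulo $g$, and put*

$$x:=y+\sum_{n\in\mathcal P}\epsilon_na^{-n},$$

*where the $\epsilon_n$ are independent and uniform in $\{0,1\}$. Then $\mathbb P(|S_N(x)|>\eta)\le e^{-cN}$ for all $N\ge N_*$.*

*Proof.* Put $\lambda:=\log_ab$, and let $m$ be a large integer. Set

$$Z_i:=\frac1m\Bigl|\sum_{im\le k<(i+1)m}e(hb^kx)\Bigr|,$$

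and let $\mathcal F_i$ be generated by the $\epsilon_n$ with $n\le\lambda im$. Then

$$\mathbb E(Z_i^2\mid\mathcal F_i)\le\frac1m+\frac2{m^2}\sum_{v=1}^{m-1}\ \sum_{im\le k<(i+1)m}\ \prod_{n\in\mathcal P,\ n>\lambda im}\bigl|\cos(\pi\xi_{v,k}a^{-n})\bigr|, \tag{11.1}$$

where $\xi_{v,k}:=|h|(b^v-1)b^k$. We claim that the right side tends to zero as $m\to\infty$, uniformly in $i$ and $\mathcal P$.

Fix $s\in\mathbb N$ and $\eta'>0$. If $a^\tau$ is irrational, Lemma 6.1(a) shows that $\|a^{\tau+l}\|\ge\kappa$ for infinitely many integers $l\ge0$. So, for a suitable $T$, this inequality holds for at least $s$ integers $0\le l<T$, provided that $\tau\in[0,1)$ avoids a certain finite union of intervals of total length less than $\eta'$.

Write $\xi_{v,k}=a^t$. Then $t\ge\lambda k$, and $t-\lambda k$ does not depend on $k$. Since $\lambda$ is irrational, the fractional part of $t$ avoids those intervals for all but $2\eta'm$ values of $k$, once $m$ is large. This holds uniformly in $v$ and $i$.

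Discard also the first $\lceil T/\lambda\rceil$ values of $k$. For each remaining $k$, the number $\xi_{v,k}$ has $s$ active positions $\lfloor t\rfloor-l>\lambda im$. Each of these is followed, within distance less than $g$, by some $n\in\mathcal P$ with $\|\xi_{v,k}a^{-n}\|\ge\kappa a^{-g}$. The product in (11.1) is then at most $\cos(\pi\kappa a^{-g})^{s/g}$. Since $s$ and $\eta'$ were arbitrary, the claim follows.

Now fix $m$ such that $\mathbb E(Z_i\mid\mathcal F_i)\le\eta/10$ for all $i$, and $4\pi|h|/m\le\eta/10$. The digits beyond position $\lambda(i+1)m$ change $Z_i$ by at most $4\pi|h|/m$. Hence $Z_i':=\mathbb E(Z_i\mid\mathcal F_{i+1})$ differs from $Z_i$ by at most $\eta/10$.

The variables $Z_i'$ lie in $[0,1]$ and satisfy $\mathbb E(Z_i'\mid\mathcal F_i)\le\eta/10$. By Azuma's inequality, their average over $0\le i<\lfloor N/m\rfloor$ exceeds $\eta/2$ with probability exponentially small in $N$. The lemma follows. ∎

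### 11.2 Choice of parameters

Enumerate all pairs $(b,h)$ with $b\in\mathscr B_a$ and $h\ne0$. Let $S^{(j)}_N(x)$ be the maximum of $|S_N(x;b,h)|$ over the first $j$ pairs. Choose an integer $\Lambda_j$ such that $|S_N^{(j)}(x)-S_N^{(j)}(x')|\le1/j$ whenever $x$ and $x'$ share their first $\Lambda_jN$ digits.

Put $g_1:=1$. Given $g_j$, apply Lemma 11.1 to the first $j$ pairs, with $g=2g_j$ and $\eta=1/j$. This gives $\gamma_j>0$ such that

$$\mathbb P\bigl(S_N^{(j)}(x)>1/j\bigr)\le e^{-\gamma_jN} \tag{11.2}$$

for large $N$. Let $g_{j+1}$ be a multiple of $2g_j$ with $2^{\Lambda_j/g_{j+1}}\le e^{\gamma_j/2}$.

Choose an increasing sequence $(N_j)$ such that, for all $N\ge N_j$, inequality (11.2) holds together with

$$e^{\gamma_jN/8}\ge2,\qquad 2\Lambda_j\sum_{N'\ge N_j}(N+N')e^{-\gamma_jN'/4}\le\frac{\gamma_jN}8. \tag{11.3}$$

Let $\mathcal P_j$ be the set of odd multiples of $g_j$. The sets $\mathcal P_i$ with $i\le j$ avoid $g_{j+1}\mathbb Z$, and those with $i>j$ lie inside it.

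### 11.3 The construction

We build a sequence $w\in\{0,1\}^{\mathbb Z}$ that vanishes off $\bigcup_j\mathcal P_j$. At stage $j$ we fill $\mathcal P_j$ periodically, with period $Q_j$. Here $Q_0:=1$, and $Q_j$ is a multiple of $Q_{j-1}g_{j+1}$ exceeding $\Lambda_jN_{j+1}$.

The filling is selected by the Lovász local lemma [1], which was applied to forbidden words in a similar way in [17]. That lemma says that finitely many events $\mathcal B$ can be avoided simultaneously if there are weights $z_{\mathcal B}\in(0,1)$ with

$$\mathbb P(\mathcal B)\le z_{\mathcal B}\prod_{\mathcal B'}(1-z_{\mathcal B'}).$$

The product runs over the other events that share an underlying independent variable with $\mathcal B$.

Suppose that the earlier stages are complete. Fill $\mathcal P_j$ with a uniformly random $Q_j$-periodic pattern. For $r$ modulo $Q_j$ and $N_j\le N<N_{j+1}$, let $\mathcal B(r,N)$ be the event that

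$$S_N^{(j)}\Bigl(\sum_{i=1}^{\Lambda_jN}w_{r+i}a^{-i}\Bigr)>\frac2j$$

for *some* assignment of digits in $\{0,1\}$ to the positions of $g_{j+1}\mathbb Z$.

The window is shorter than $Q_j$, so its random digits are independent. Extend them by further independent digits, apply (11.2), and sum over the assignments. This gives

$$\mathbb P(\mathcal B(r,N))\le2^{\Lambda_jN/g_{j+1}+1}e^{-\gamma_jN}\le2e^{-\gamma_jN/2}.$$

For each $N'$, the event $\mathcal B(r,N)$ shares variables with at most $\Lambda_j(N+N')$ events $\mathcal B(r',N')$. Give $\mathcal B(r,N)$ the weight $e^{-\gamma_jN/4}$. The hypothesis of the local lemma follows from (11.3) and the inequality $1-z\ge e^{-2z}$ for $0\le z\le\frac12$. We fix a filling that avoids all the events.

### 11.4 Conclusion

Let $\Sigma$ be the subshift of one-sided sequences all of whose blocks occur in $w$. By construction, every $x\in\pi(\Sigma)$ satisfies

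$$S_N^{(j)}(x)\le3/j\qquad\text{for all } j \text{ and all } N_j\le N<N_{j+1}.$$

Hence every point of $\pi(\Sigma)$ is normal in every base of $\mathscr B_a$.

The sequence $w$ is $Q_j$-periodic off $g_{j+1}\mathbb Z$. Therefore $p_\Sigma(n)\le Q_j2^{n/g_{j+1}+1}$ for every $j$, and $\Sigma$ has entropy zero.

Let $X$ be a minimal subset of the compact invariant set $\pi(\Sigma)$. It contains no rational point, so it is infinite. This proves Theorem 1.4. ∎
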